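\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}

\title{The maximum number of spanning trees in graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(n,m)$ be the largest number of spanning trees in a simple graph with $n$ vertices and $m$ edges. Put $d=2m/n$ and $\beta_d=(d-1)^{d-1}/(d^2-2d)^{d/2-1}$. We prove that, for $\ell\in\{1,2,3,5\}$ and integers $d$ with $n^{1/(\ell+1)}\ll d\ll n^{1/\ell}$,
\[
\tau(n,m)=(1+o(1))\exp\Bigl(1+\frac12+\cdots+\frac1{2\ell+1}\Bigr)\frac{\beta_d^{\,n}}{2m}.
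\]
For $\ell\le2$ we also obtain the formula when $d$ is not an integer. Thus, although no subgraph is forbidden, the answer changes at the Tur\'an thresholds of even cycles. We also prove that incidence graphs of generalized polygons of order $(q,q)$ and connected triangle-free strongly regular graphs have the most spanning trees among all simple graphs of their order and size. This confirms a conjecture of Jakobson and Rivin on Moore graphs, and solves the Tur\'an-type problem for spanning trees for several families of forbidden cycles at the orders of these polygons.
\end{abstract}

\noindent{\bf Keywords:} spanning trees, $t$-optimal graphs, Moore graphs, generalized polygons, Tur\'an-type problems

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 05C30, 05C35, 05C50, 51E12

\section{Introduction}
Graphs in this paper are simple and finite, except where loops or the infinite regular tree are mentioned explicitly. We denote the neighborhood and the degree of a vertex $v$ by $N(v)$ and $d_v$, and the number of spanning trees of a graph $G$ by $\tau(G)$. Let $\tau(n,m)$ be the maximum of $\tau(G)$ over all graphs with $n$ vertices and $m$ edges. A graph attaining this maximum is {\it $t$-optimal}. We write $a\ll b$ if $a/b\to0$ as $n\to\infty$, and put $H_k=1+\frac12+\cdots+\frac1k$.

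Determining $\tau(n,m)$ is a classical problem in network reliability and in the design of experiments \cite{BC,Boesch}. It has been solved when $m-n$ is very small \cite{BLS}, for many graphs close to the complete graph \cite{KC,PR,RP}, and when $m$ is the size of a Tur\'an graph \cite{Cheng,PR}. Between these cases, the main estimates concern regular graphs. For $d\ge3$, put
\[
\beta_d=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.
\]

\begin{theorem}[\cite{McKay}]\label{thm:McKay}
For fixed $d\ge3$, every $d$-regular graph on $n$ vertices has $O(\beta_d^{\,n}\ln n/n)$ spanning trees.
\end{theorem}

For comparison, a random $d$-regular graph with $d$ fixed has on average $(a_d+o(1))\beta_d^{\,n}/(dn)$ spanning trees, where $a_d\to e^{3/2}$ as $d\to\infty$ \cite{GKW}.

London \cite{London} introduced a Tur\'an-type version of the problem. For a family $\mathcal F$ of graphs, let $\st(n,\mathcal F)$ be the maximum of $\tau(G)$ over the $n$-vertex graphs with no subgraph in $\mathcal F$. Xu, Dong and Xu proved his conjecture on $C_4$ for all but four prime powers.

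\begin{theorem}[\cite{XDX}]
If $q\notin\{7,9,11,13\}$ is a prime power and $n=q^2+q+1$, then $\st(n,\{C_4\})=n^{(n-3)/2}$, and only the orthogonal polarity graphs attain this value.
\end{theorem}

They asked when the extremal graphs of a Tur\'an problem also have the most spanning trees, in particular when longer cycles are forbidden. An older conjecture predicts that the densest graphs without short cycles are optimal even when nothing is forbidden. A {\it Moore graph} is a regular graph attaining the Moore bound for its degree and its girth, which may be odd or even. Jakobson and Rivin proposed the following.

\begin{conjecture}[\cite{JR}]\label{conj:JR}
Every Moore graph is $t$-optimal.
\end{conjecture}

The closest results restrict the competing graphs. Constantine and Magda \cite{CM} showed that the seven known nontrivial triangle-free strongly regular graphs are optimal among regular graphs. Optimality results for finite geometries as block designs \cite{BC} compare their incidence graphs with bipartite graphs only.

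Our first result is an asymptotic formula for $\tau(n,m)$. Define
\[
\Psi(n,m)=\frac1{2m}\prod_{i=1}^n\beta_{d_i},
\]
where $d_1,\ldots,d_n$ are integers with sum $2m$ that differ by at most one. If $d=2m/n$ is an integer, then $\Psi(n,m)=\beta_d^{\,n}/(dn)$.

\begin{theorem}\label{thm:asymptotic}
Let $\ell\in\{1,2,3,5\}$, and suppose that $d=2m/n$ satisfies $n^{1/(\ell+1)}\ll d\ll n^{1/\ell}$. If $\ell\in\{3,5\}$, suppose also that $d$ is an integer. Then
\[
\tau(n,m)=(1+o(1))\,e^{H_{2\ell+1}}\,\Psi(n,m).
\]
Moreover, every $t$-optimal graph has $o(d^k)$ cycles of length $k$ for each $3\le k\le2\ell+1$, and all nontrivial eigenvalues of its random walk matrix are $o(1)$.
\end{theorem}

Thus the constant is $e^{11/6}$ for all $m$ with $n^{3/2}\ll m\ll n^2$, and $e^{137/60}$ for all $m$ with $n^{4/3}\ll m\ll n^{3/2}$. By the Moore bound \cite{AHL}, no graph in the $\ell$-th range has girth greater than $2\ell+2$. So the maximizers suppress every cycle length below the largest possible girth, relative to the roughly $d^k/(2k)$ cycles of a random graph. They are also far from bipartite.

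Our second result is exact and has no assumption that the order is large.

\begin{theorem}\label{thm:exact}
Let $\Gamma$ be either the incidence graph of a generalized $3$-, $4$- or $6$-gon of order $(q,q)$ with $q\ge2$, or a connected triangle-free strongly regular graph of degree at least $3$. If $G$ has the same numbers of vertices and edges as $\Gamma$, then
\[
\tau(G)\le\tau(\Gamma).
\]
Equality holds if and only if $G$ is a graph of the same kind as $\Gamma$ with the same parameters.
\end{theorem}

For example, if a projective plane of order $q$ exists and $N=q^2+q+1$, then $\tau(2N,(q+1)N)=(q+1)N^{N-2}$. The classification of Moore graphs gives the first corollary below, and known Tur\'an numbers give the second.

\begin{corollary}\label{cor:JR}
Conjecture~\ref{conj:JR} is true.
\end{corollary}

\begin{corollary}\label{cor:Turan}
Let $\ell\in\{2,3,5\}$, let $q$ be a prime power, and let $n=2(1+q+\cdots+q^\ell)$. The graphs attaining $\st(n,\mathcal F)$ are exactly the incidence graphs of generalized $(\ell+1)$-gons of order $(q,q)$ in each of the following cases:
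\begin{enumerate}
\item[(i)] $\mathcal F=\{C_3,C_4,\ldots,C_{2\ell+1}\}$;
\item[(ii)] $\mathcal F=\{C_4,C_6,\ldots,C_{2\ell}\}\cup\{C_k\}$, where $k>2\ell+2$ is odd or $(\ell,k)=(2,5)$, and $q$ is large in terms of $k$.
\end{enumerate}
\end{corollary}

The method also gives a uniform bound. For fixed $d$, taking $\ell$ of order $\ln n$ in it removes the regularity assumption from Theorem~\ref{thm:McKay}.

\begin{theorem}\label{thm:uniform}
Let $d\ge3$ and $\ell\ge1$ be integers. Every graph $G$ with $n$ vertices and $dn/2$ edges satisfies
\[
\tau(G)\le\frac{\beta_d^{\,n}}{dn}\exp\Bigl(H_{2\ell+1}+3n\Bigl(\frac{4d-4}{d^2}\Bigr)^{\ell+1}\Bigr).
\]
\end{theorem}

We bound the logarithm by a Hermite interpolating polynomial, as in \cite{XDX}. For regular graphs this is the linear programming method of Cohn and Kumar \cite{CK} and Nozaki \cite{Nozaki}, and the expansion in closed walks goes back to McKay \cite{McKay}. To treat irregular graphs, we combine an electrical argument with the averaging idea of Alon, Hoory and Linial \cite{AHL}. The lower bound in Theorem~\ref{thm:asymptotic} is built from polarity graphs.

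\section{Preliminaries}
Let $G$ be a connected graph with $n$ vertices, $m$ edges, adjacency matrix $A$ and Laplacian matrix $L$. Its random walk matrix $P$ has entries $A_{uv}/d_u$ and eigenvalues $1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_n\ge-1$. The Matrix-Tree Theorem takes the form (see \cite{Lyons})
\begin{equation}\label{eq:mtt}
\tau(G)=\frac{\prod_vd_v}{2m}\prod_{i=2}^n(1-\lambda_i).
\end{equation}
Let $P_\infty$ be the random walk operator of the infinite $d$-regular tree, where $d\ge3$, and let $p_k$ be the diagonal entry of $P_\infty^k$. Then $p_k=0$ for odd $k$, and (see \cite{Lyons,LP,McKay})
\begin{equation}\label{eq:tree}
\|P_\infty\|=\frac{2\sqrt{d-1}}d,\qquad \sum_{k\ge1}p_k=\frac1{d-2},\qquad \ln\beta_d=\ln d-\sum_{k\ge1}\frac{p_k}k.
\end{equation}

We write $R_{uv}$ for the effective resistance between $u$ and $v$, and use Rayleigh monotonicity and the Nash-Williams inequality \cite[Chapter~2]{LP}. Let $L_u$ be $L$ with the row and column of $u$ deleted, and put $M=L_u^{-1}$. Then $\det L_u=\tau(G)$. The function $x\mapsto M_{xv}$, extended by $0$ at $u$, is the potential of a unit current from $v$ to $u$. In particular,
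\begin{equation}\label{eq:Green}
0\le M_{xv}\le M_{vv}=R_{uv},\qquad \sum_{x\in N(u)}M_{xv}=1.
\end{equation}

Boesch \cite{Boesch} conjectured that the degrees of a $t$-optimal graph differ by at most one. The following weaker statement suffices for us.

\begin{lemma}\label{lem:degrees}
If $G$ is $t$-optimal and $m\ge n$, then $G$ is connected and bridgeless, and its degrees differ by at most two. If $u$ has maximum degree $\Delta\ge3$, then
\begin{equation}\label{eq:rho}
\rho:=\max_{x\in N(u)}R_{ux}\le\frac{2\Delta-3}{\Delta(\Delta-2)}.
\end{equation}
\end{lemma}

\begin{proof}
The graph is connected because $\tau(n,m)>0$. Contracting a bridge and subdividing an edge of a cycle would increase $\tau$, so there is no bridge. Hence all degrees are at least $2$ and $\rho<1$.

Fix $v\ne u$, and put $R=R_{uv}$ and $\mu=\min_{x\ne u,v}M_{xv}$. We claim that
\begin{equation}\label{eq:rotation}
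R(1-\rho)\le\mu(2-\mu).
\end{equation}
Since $\mu\le1/\Delta\le\rho$, this holds if $R\le2\mu$. Suppose that $R>2\mu$, and let $x\ne u,v$ have potential $\mu$. This potential is the mean of the potentials of the neighbors of $x$. So either $x\in N(u)\setminus N(v)$, or $x$ is adjacent to neither $u$ nor $v$ and all its neighbors have potential $\mu$. By connectivity, we may choose $x\in N(u)\setminus N(v)$. By the matrix determinant lemma, replacing the edge $ux$ by $vx$ multiplies $\det L_u$ by
\[
(1-R_{ux})(1+R_{ux}-2\mu+R)+(R_{ux}-\mu)^2=(1-\mu)^2+R(1-R_{ux}).
\]
This is at most $1$, which proves \eqref{eq:rotation}.

Take $v\in N(u)$ with $R=\rho$. Then $\mu\le(1-\rho)/(\Delta-1)$ by \eqref{eq:Green}. Hence \eqref{eq:rotation} gives $\rho(\Delta-1)^2\le2(\Delta-1)-(1-\rho)$, which is \eqref{eq:rho}.

Now suppose that $d_v\le\Delta-3$, so that $\Delta\ge5$. We bound $R$ from below by identifying all vertices other than $u$ and $v$. If $v\in N(u)$, this gives
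\[
R\ge\frac{2\Delta-5}{\Delta^2-3\Delta-1}>\frac{2\Delta-3}{\Delta(\Delta-2)},
\]
contrary to \eqref{eq:rho}. If $v\notin N(u)$, it gives $R\ge\frac1\Delta+\frac1{\Delta-3}$, whereas \eqref{eq:rho}, \eqref{eq:rotation} and $\mu\le1/\Delta$ give
\[
R\le\frac{(2\Delta-1)(\Delta-2)}{\Delta(\Delta-1)(\Delta-3)}<\frac1\Delta+\frac1{\Delta-3}.\qedhere
\]
\end{proof}

Thus a $t$-optimal graph of integer average degree $d\ge3$ has all degrees in $\{d-1,d,d+1\}$, and the degrees $d-1$ and $d+1$ occur equally often. The generalized hexagon of order $(2,2)$ will need the next lemma.

\begin{lemma}\label{lem:cubic}
Every $t$-optimal graph $G$ with $126$ vertices and $189$ edges is regular.
\end{lemma}

\begin{proof}
Otherwise there are vertices $u$ and $v$ with $d_u=4$ and $N(v)=\{a,b\}$. The graph $G-v$ is connected. If $r$ is its effective resistance between $a$ and $b$, then $\tau(G)=(2+r)\tau(G-v)$. Since $v$ could be attached to any other pair, $r$ is the largest effective resistance in $G-v$.

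The graph $G-v$ has a vertex $x$ of degree at most $2$, and at most $27$ vertices lie within distance $3$ of $x$. At least $62$ vertices have degree at most $3$, so one of them is farther away. The Nash-Williams inequality gives $r\ge\frac12+\frac16+\frac1{18}+\frac13>1$. Hence $ab\notin E(G)$, the contraction $G_1=G/av$ is simple, and
\[
\frac{\tau(G_1)}{\tau(G)}=R_{av}=R_{bv}=\frac{1+r}{2+r}>\frac23.
\]
By \eqref{eq:rho}, the edges at $u$ have resistance at most $5/8$. So $u\ne a,b$, and the same bound holds in $G_1$.

Define $M$ for $G_1$ and $u$, and partition $N(u)$ into pairs $X$ and $Y$. Replace $u$ by two adjacent vertices, joined to $X$ and to $Y$ respectively. By the Schur complement formula and \eqref{eq:Green}, this multiplies $\tau(G_1)$ by
\[
3-\sum_{x,y\in X}M_{xy}=1+\sum_{x\in X,\ y\in Y}M_{xy}.
\]
The mean of this factor over the three partitions is $1+\frac13\sum_{x\in N(u)}(1-M_{xx})\ge\frac32$. This contradicts the optimality of $G$.
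\end{proof}

Give a walk $v_0v_1\cdots v_k$ the weight $\prod_{i<k}d_{v_i}^{-1}$, so that $\tr P^k$ is the total weight of the closed walks of length $k$. A walk is {\it reduced} by repeatedly replacing a segment $xyx$ by $x$. Its {\it height} at time $i$ is the length of the reduction of $v_0\cdots v_i$. At positive height, exactly one of the available steps lowers the height, and the others raise it. Let $T_k$ be the total weight of the walks of length $k$ with final height $0$. Then $0\le T_k\le\tr P^k$, and $T_k=np_k$ if $G$ is $d$-regular.

\begin{lemma}\label{lem:walks}
Let $G$ have integer average degree $d\ge3$ and all degrees in $\{d-1,d,d+1\}$. Define $\varepsilon\ge0$ by $\prod_vd_v=d^ne^{-n\varepsilon}$.
\begin{enumerate}
\item[(i)] For every $k\ge1$, we have $T_k\ge np_k(1-k\varepsilon)$.
\item[(ii)] If $d\ge4$, then $\tr P^9\ge\frac{2(d-1)}{d^2}\tr P^7$.
\end{enumerate}
\end{lemma}

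\begin{proof}
(i) Let $s$ vertices have degree $d+1$. For a smooth function $g$,
\[
\sum_vg(d_v)-ng(d)=s\int_{-1}^1(1-|y|)g''(d+y)\,dy.
\]
In particular, $n\varepsilon=s\int_{-1}^1(1-|y|)(d+y)^{-2}dy$. Let $w$ be a random vertex with the stationary distribution $\pi(w)=d_w/(dn)$. We claim that
\begin{equation}\label{eq:logs}
\E\ln\frac1{d_w}\ge\ln\frac1d-\varepsilon,\qquad
\E\ln\Bigl(1-\frac1{d_w}\Bigr)\ge\ln\Bigl(1-\frac1d\Bigr)-\varepsilon.
\end{equation}
For the first inequality, take $g(x)=(x/d)\ln x$, pair $y$ with $-y$, and use $\frac1{d^2-y^2}\le\frac{d^2+y^2}{(d^2-y^2)^2}$. For the second, take $g(x)=(x/d)\ln(1-1/x)$, for which $-g''(x)=\frac1{dx(x-1)^2}\le x^{-2}$ when $x\ge2$.

We may assume that $k=2j$. Fix a sequence of heights that starts and ends at $0$. Generate a walk with these heights by choosing $v_0$ from $\pi$, and each raising step uniformly among the available ones. The total weight of the walks with these heights is $dn\,\E Z$, where $Z$ is the product of
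\begin{itemize}
\item the factor $1/d_{v_0}$;
\item a factor $1/d_w$ for each lowering step, where $w$ is its initial vertex;
\item a factor $1-1/d_w$ for each raising step from a vertex $w$ at positive height.
\end{itemize}
There are at most $1+j+(j-1)=k$ factors. At any fixed time, the reduction of the walk is a non-backtracking random walk started from $\pi$. Such a walk preserves the uniform distribution on directed edges, so its last vertex has distribution $\pi$. By Jensen's inequality and \eqref{eq:logs}, $\E Z$ is at least $e^{-k\varepsilon}$ times its value in a $d$-regular graph. Summing over the height sequences gives $T_k\ge np_ke^{-k\varepsilon}$.

(ii) A closed walk of odd length has final height at least $3$. So a closed walk of length $9$ has at most three {\it peaks}, that is, raising steps followed immediately by lowering steps. We can insert a peak into a closed walk of length $7$ at any of eight times. Summed over the choices of the raising step, this multiplies the weight by at least $\frac1{d+1}$ at time $0$, and by at least $\frac{d-2}{d^2-1}$ at each other time. The new walk and its marked peak determine the insertion. Therefore
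\[
\tr P^9\ge\frac{8d-15}{3(d^2-1)}\tr P^7.
\]
This proves (ii), since $d^2(8d-15)-6(d-1)(d^2-1)=2d^3-9d^2+6d-6>0$ for $d\ge4$.
\end{proof}

\section{Generalized polygons and polarity graphs}
For $q\ge2$, define polynomials $U_j$ by $\sum_{j\ge0}U_j(x)y^j=(1-xy+qy^2)^{-1}$. Thus
\[
U_2=x^2-q,\qquad U_3=x(x^2-2q),\qquad U_5=x(x^2-q)(x^2-3q).
\]
The zeros of $U_j$ lie in $(-2\sqrt q,2\sqrt q)$, and $U_j(q+1)=1+q+\cdots+q^j$.

Let $\ell\in\{2,3,5\}$. The incidence graphs of generalized $(\ell+1)$-gons of order $(q,q)$ are exactly the $(q+1)$-regular bipartite graphs of diameter at most $\ell+1$ on $2U_\ell(q+1)$ vertices. They have girth $2\ell+2$, their eigenvalues are $\pm(q+1)$ and the zeros of $U_\ell$, and they exist for every prime power $q$; see \cite[Chapter~6]{BCN}.

A polygon with a polarity exists for every prime power $q$ if $\ell=2$, for every odd power of $2$ if $\ell=3$, and for every odd power of $3$ if $\ell=5$; see \cite{LUW}. Its {\it polarity graph}, with a loop at each absolute point, has the incidence graph as its bipartite double cover. Here a loop contributes $1$ to the degree.

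Hence, for $\ell\in\{1,2,3,5\}$ and every large $n$, there is a $D$-regular graph $\Pi$ on $N$ vertices, with loops allowed, that has no even cycle of length at most $2\ell$ and satisfies
\begin{equation}\label{eq:host}
n\le N=O(n),\qquad D=\Theta(n^{1/\ell}),\qquad \tr A(\Pi)^{2\ell+2}=(1+o(1))D^{2\ell+2}.
\end{equation}
For $\ell=1$ we take the complete graph with loops. For $\ell\ge2$ we take a polarity graph, whose nontrivial eigenvalues contribute $O(Nq^{\ell+1})=O(q^{2\ell+1})$ to the trace.

We shall remove the short odd cycles of $\Pi$ while keeping the last property in \eqref{eq:host}. Graphs as in the next lemma are due to Alon and Kahale \cite{AK}. We include a short construction modeled on that of Kopparty \cite{Kopparty}.

\begin{lemma}\label{lem:template}
For every odd $K\ge3$ and every $\eta>0$, there is a regular graph $B$ of some degree $b\ge1$ with no odd closed walk of length at most $K$ and with $\tr A(B)^{K+1}\le(1+\eta)b^{K+1}$.
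\end{lemma}

\begin{proof}
Let $r$ be a large prime, and let $I\subset\mathbb F_r$ consist of the integers $x$ with $|x-r/2|<r/(2K)$. Then $I=-I$, and no sum of $j$ elements of $I$ vanishes when $j\le K$ is odd. Let $B$ be the Cayley graph of $\mathbb F_r^K$ with generators $(xy,xy^2,\ldots,xy^K)$, where $x\in I$ and $y\ne0$. Its degree is $b=\Theta(r^2)$.

If at most $K$ generators sum to zero, then by the Vandermonde determinant their parameters $x$ sum to zero for each $y$ separately. So their number is even. A nontrivial eigenvalue of $B$ has the form $\sum_{y\ne0}\sum_{x\in I}e^{2\pi ixg(y)/r}$, where $g$ is a nonconstant polynomial of degree at most $K$. Since $g$ takes each value at most $K$ times and $I$ is an interval, this is $O(r\ln r)$. Hence $\tr A(B)^{K+1}/b^{K+1}=1+O((\ln r)^{K+1}/r)$.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $\ell\in\{1,2,3,5\}$ and $K=2\ell+1$, and suppose that $d=2m/n$ satisfies $n^{1/(\ell+1)}\ll d\ll n^{1/\ell}$. Then there is a graph with $n$ vertices and $m$ edges, whose degrees differ by at most one, such that
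\begin{equation}\label{eq:error}
\sum_{k=1}^K(\tr P^k-T_k)+(\tr P^{K+1}-1)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
All terms in \eqref{eq:error} are nonnegative. Fix a small $\eta>0$. It suffices to make their sum $O(\eta)$ for large $n$, with an implied constant depending only on $\ell$. Take $\Pi$ as in \eqref{eq:host} and $B$ as in Lemma~\ref{lem:template}, and put $h=|V(B)|$. Define $\theta$ by
\[
\theta\cdot D\cdot\frac nN\cdot\frac bh=(1-2\eta)d.
\]
Then $\theta\to0$, because $d\ll n^{1/\ell}$.

Choose a uniformly random set $V$ of $n$ vertices of $\Pi$, and label its members independently and uniformly by vertices of $B$. Keep each edge of $\Pi[V]$ whose labels are adjacent in $B$ independently with probability $\theta$. The resulting graph $G_0$ is simple. It has girth at least $K+1$, since it is a subgraph of $\Pi$ and has a homomorphism to $B$. Counting cycles with a starting point and a direction, its expected number of $(K+1)$-cycles is at most
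\begin{equation}\label{eq:long}
\tr A(\Pi)^{K+1}\Bigl(\frac{\theta n}{Nh}\Bigr)^{K+1}\tr A(B)^{K+1}\le(1+\eta+o(1))d^{K+1}.
\end{equation}
By the Chernoff bounds for hypergeometric and binomial variables, all degrees of $G_0$ are $(1-2\eta+o(1))d$ with probability $1-o(1)$. We condition on this event, which changes the bound in \eqref{eq:long} only by a factor $1+o(1)$.

Assign target degrees $d_v\in\{\lfloor d\rfloor,\lceil d\rceil\}$ with sum $2m$, and put $r_v=d_v-d_{G_0}(v)$. Then $\eta d\le r_v\le3\eta d$, and $\sum_vr_v$ is even. Let $\mathcal Q$ be the set of graphs on $V$ with degrees $r_v$ that share no edge with $G_0$.

We first show that $\mathcal Q$ is nonempty. Take a largest graph $Q$ that shares no edge with $G_0$ and has degrees at most $r_v$. Its deficient vertices form a clique in $G_0\cup Q$, so there are $O(d)=o(n)$ of them. If there are any, choose deficient vertices $u$ and $v$, equal only if there is just one; in that case its deficiency is at least two. Only $O(\eta d^2)$ edges of $Q$ meet the closed neighborhoods of $u$ and $v$ in $G_0\cup Q$, so some edge $xy$ avoids them. Replacing $xy$ by $ux$ and $vy$ gives a larger graph, a contradiction.

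Choose $Q\in\mathcal Q$ uniformly. We claim that any $j\le K+1$ given pairs are all edges of $Q$ with probability at most $(10\eta d/n)^j$. Condition on the presence of some of them, and let $uv$ be another. Given a graph containing $uv$, we replace $uv$ and a further edge $xy$ by $ux$ and $vy$. There are at least $\eta dn-O(\eta d^2)$ ordered pairs $(x,y)$ for which the result lies in $\mathcal Q$ and retains the conditioned edges. Each result arises at most $r_ur_v\le9\eta^2d^2$ times. So the conditional probability of $uv$ is at most $10\eta d/n$, and the claim follows.

Let $G=G_0\cup Q$. Consider a closed walk of length $k\le K+1$ with positive final height, other than a $(K+1)$-cycle of $G_0$. Its edges form a connected graph $F$ containing a cycle. The edges of $F$ in $G_0$ form a spanning forest of $F$, say with $c$ components. Hence the number $j$ of edges of $F$ in $Q$ is at least $c$. There are boundedly many patterns for such a walk, and the expected number of walks with a given pattern is at most
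\[
n^c(d+1)^{k-j}(10\eta d/n)^j=O(\eta d^k).
\]
Every walk of length $k$ has weight $(1+o(1))d^{-k}$. Therefore $\E(\tr P^k-T_k)=O(\eta)$ for $k\le K$. Moreover, $T_{K+1}=O(n/d^{\ell+1})=o(1)$, so \eqref{eq:long} gives $\E\tr P^{K+1}\le1+O(\eta)$. Some outcome thus has the required property.
\end{proof}

\section{Some auxiliary functions and inequalities}
Let $W$ be a monic polynomial of degree $N\ge1$ that has all its zeros in $[-1,1)$ and is nonnegative on $[-1,1]$. Put $\omega(t)=t^NW(1/t)$, which is a polynomial positive on $[0,1]$. Let $\sigma_j(t)$ be the sum of the terms of $\omega(t)$ of degree at most $j$. Expanding in powers of $x$ gives
\[
h_t(x):=\frac{1-t^NW(x)/\omega(t)}{1-tx}=\sum_{k=0}^{N-1}\frac{\sigma_{N-1-k}(t)}{\omega(t)}(tx)^k.
\]
Define $f(x)=\int_0^1(h_t(x)-1)\,dt/t=\sum_{k=0}^{N-1}c_kx^k$. Then
\begin{equation}\label{eq:ck}
c_k=\int_0^1t^{k-1}\frac{\sigma_{N-1-k}(t)}{\omega(t)}\,dt\qquad(1\le k\le N-1),
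\end{equation}
and, for $-1\le x<1$,
\begin{equation}\label{eq:Hermite}
-\ln(1-x)=f(x)+W(x)\psi(x),\qquad\psi(x)=\int_0^1\frac{t^{N-1}\,dt}{\omega(t)(1-tx)}>0.
\end{equation}
So $f$ is the Hermite interpolating polynomial of $-\ln(1-x)$ at the zeros of $W$.

For the rest of this section, let $\Gamma$ be as in Theorem~\ref{thm:exact}, with degree $d$. If $\Gamma$ is strongly regular with parameters $(n,d,0,\mu)$, or comes from a generalized $(\ell+1)$-gon with $q=d-1$, we take respectively
\[
W(x)=\Bigl(x^2+\frac\mu dx-\frac{d-\mu}{d^2}\Bigr)^2\qquad\text{or}\qquad W(x)=(x+1)\frac{U_\ell(dx)^2}{d^{2\ell}}.
\]
In both cases $W$ vanishes at all nontrivial eigenvalues of $P(\Gamma)$, and the girth of $\Gamma$ exceeds $\deg f$.

\begin{lemma}\label{lem:positive}
We have $\sum_kkc_kp_k<1$. In the polygon case, all off-diagonal entries of $f(P_\infty)$ are nonnegative.
\end{lemma}

\begin{proof}
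In the strongly regular case, $\sigma_1=1+2\mu t/d$ and
\[
\omega\ge(1+\mu t/d)^2(1-1/d)^2\ge\sigma_1(1-1/d)^2.
\]
Hence $\sum_kkc_kp_k=2c_2/d\le d/(d-1)^2<1$.

In the polygon case, call a polynomial $g$ {\it admissible} if $g(P_\infty)$ has nonnegative entries. Sums and products of admissible polynomials are admissible. By induction on $j$, the matrix $U_j(dP_\infty)$ has entry $1$ at distances $j,j-2,j-4,\ldots$ and entry $0$ elsewhere. So $U_j(dx)$ is admissible. The generating function gives
\[
\frac{U_\ell(y)-U_\ell(x)}{y-x}=\sum_{j=0}^{\ell-1}U_j(y)U_{\ell-1-j}(x),
\]
and $U_j(y)>0$ for $y\ge d$. By the product rules for derivatives and divided differences, the polynomials $W$, $W'$ and $(W(s)-W(x))/(s-x)$ are admissible for all $s\ge1$. With $s=1/t$, the last one is a positive multiple of $h_t$. This proves the assertion about $f(P_\infty)$.

Differentiating \eqref{eq:Hermite} gives
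\[
\frac x{1-x}=xf'(x)+xW'(x)\psi(x)+xW(x)\psi'(x).
\]
We may substitute $P_\infty$, since $\|P_\infty\|<1$. All Taylor coefficients of $\psi$ are positive, so all entries of $\psi(P_\infty)$ and $\psi'(P_\infty)$ are positive. Taking a diagonal entry and using \eqref{eq:tree}, we obtain $\sum_kkc_kp_k<1/(d-2)\le1$.
\end{proof}

\begin{lemma}\label{lem:signs}
If $\Gamma$ does not come from a generalized hexagon, then $c_k>0$ for $2\le k\le N-1$. For a generalized hexagon with $q\ge3$, the same holds for $k\ne7$, and $c_7+2qc_9/d^2>0$.
\end{lemma}

\begin{proof}
The strongly regular case follows from \eqref{eq:ck}, since $\sigma_0,\sigma_1>0$. In the polygon case, put $z=qt^2/d^2\le2/9$. Then $\omega=(1+t)\Omega$, where $\Omega$ equals
\[
(1-z)^2,\qquad(1-2z)^2,\qquad(1-z)^2(1-3z)^2
\]
for $\ell=2,3,5$, respectively. Let $S_j$ be the sum of the terms of $\Omega$ of degree at most $j$ in $z$, with $S_{-1}=0$. Then
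\[
\sigma_{2j}=S_j+tS_{j-1},\qquad\sigma_{2j+1}=(1+t)S_j.
\]
For $\ell=2,3$, we have $S_j>0$ for all $j\ge0$, and the result follows.

Now let $\ell=5$ and $q\ge3$. Then $z\le3t^2/16$, the coefficient $c_k$ involves $\sigma_{10-k}$, and
\[
\Omega=1-8z+22z^2-24z^3+9z^4.
\]
We have $S_2\ge3/11>24z^3$, so $S_2,S_3,S_4>0$. Also $\sigma_2\ge1+t-\frac32t^2>0$. Thus only $c_6$ and $c_7$ remain.

Put $y=9z^2/(1-3z)^2$. Since $(1-u)^{-2}\le1+2u+10u^2$ for $0\le u\le9/16$,
\begin{equation}\label{eq:y}
y\le0.317\,t^4+0.356\,t^6+1.002\,t^8.
\end{equation}
As $\Omega-(1-8z+11z^2)\le11z^2(1-z)^2$, we obtain
\[
c_6\ge\int_0^1t^5\,\frac{1-8z+11z^2}\Omega\,dt\ge\int_0^1t^5\Bigl(1-\frac{11}9y\Bigr)dt\ge\frac16-\frac{11}9\cdot0.133>0.
\]
Finally,
\[
c_7+\frac{2q}{d^2}c_9=\int_0^1t^6\,\frac{1-6z}\Omega\,dt=\int_0^1\frac{1-y}{t(1-z)^2}\,t^7dt.
\]
Both $1-y$ and $1/(t(1-z)^2)$ decrease with $t$, the latter because $z<1/5$. By \eqref{eq:y}, $\int_0^1(1-y)t^7dt\ge\frac18-0.115>0$. Chebyshev's integral inequality for the measure $t^7dt$ now shows that the displayed integral is positive.
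\end{proof}

\section{Proof of the main results}
We begin with Theorems~\ref{thm:uniform} and~\ref{thm:asymptotic}. Put $K=2\ell+1$ and take $W(x)=x^{K+1}$ in \eqref{eq:Hermite}. Then $f(x)=\sum_{k=1}^Kx^k/k$. Moreover, $\psi\ge1/(2K+2)$ on $[-1,1)$, and $\psi\le1$ on $[-1,1/2]$. By \eqref{eq:mtt}, every connected graph $G$ satisfies
\begin{equation}\label{eq:identity}
\ln\bigl(2m\,\tau(G)\bigr)=\Lambda(G)+H_K-\sum_{k=1}^K\frac{\tr P^k-T_k}k-\sum_{i=2}^n\lambda_i^{K+1}\psi(\lambda_i),
\end{equation}
where
\[
\Lambda(G)=\sum_v\ln d_v-\sum_{k=1}^K\frac{T_k}k.
\]
Every term in the two sums in \eqref{eq:identity} is nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that $G$ is $t$-optimal. By Lemmas~\ref{lem:degrees} and~\ref{lem:walks}(i) and by \eqref{eq:tree},
\begin{equation}\label{eq:Lambda}
\Lambda(G)\le n\ln d-n\sum_{k\le K}\frac{p_k}k-n\varepsilon\Bigl(1-\sum_{k=1}^Kp_k\Bigr)\le n\ln\beta_d+n\sum_{k>K}\frac{p_k}k.
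\end{equation}
Put $a=(4d-4)/d^2\le8/9$. Since $p_{2j}\le a^j$, the last sum is at most $9a^{\ell+1}/(2\ell+2)\le3a^{\ell+1}$. The result follows from \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We claim that every graph $G$ with $n$ vertices and $m$ edges whose degrees differ by at most two satisfies
\begin{equation}\label{eq:Psi}
\Lambda(G)\le\ln\bigl(2m\Psi(n,m)\bigr)+o(1),
\end{equation}
with equality when its degrees differ by at most one.

If $d$ is an integer, this follows from \eqref{eq:Lambda}, which is an equality for regular graphs, because $n/d^{\ell+1}\to0$. Otherwise $\ell\le2$. We have $\ln\beta_x=\ln x-\frac1{2x}-\frac1{2x^2}+O(x^{-3})$ and
\[
T_2=\sum_v\frac1{d_v}-\sum_{uv\in E(G)}\Bigl(\frac1{d_u}-\frac1{d_v}\Bigr)^2=\sum_v\frac1{d_v}+O\Bigl(\frac n{d^3}\Bigr),\qquad T_4=\frac{2n}{d^2}+O\Bigl(\frac n{d^3}\Bigr).
\]
Hence $\Lambda(G)=\sum_v\ln\beta_{d_v}+O(n/d^{\ell+1})$. The function $\ln\beta_x$ is concave for $x>2$, since its derivative $\frac1x+\frac12\ln\bigl(1+\frac1{x(x-2)}\bigr)$ is decreasing. This proves the claim.

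Lemma~\ref{lem:degrees}, \eqref{eq:identity} and \eqref{eq:Psi} give $\tau(n,m)\le(1+o(1))e^{H_K}\Psi(n,m)$. For the graph of Lemma~\ref{lem:construction}, we have $\sum_{i\ge2}\lambda_i^{K+1}=o(1)$. In particular, it is connected and $|\lambda_i|\le1/2$ for $i\ge2$. Both sums in \eqref{eq:identity} are therefore $o(1)$, and \eqref{eq:Psi} holds with equality. This gives the matching lower bound.

It follows that both sums in \eqref{eq:identity} are $o(1)$ for every $t$-optimal graph. The second sum gives $\max_{i\ge2}|\lambda_i|=o(1)$. Each $k$-cycle contributes $(2k+o(1))d^{-k}$ to $\tr P^k-T_k$, so the first sum gives the bounds on cycles.
\end{proof}

We next prove the exact result, using the polynomials $W$ and $f$ attached to $\Gamma$ in Section~4.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Gamma$ have order $n$ and degree $d$. Let $G$ be a $t$-optimal graph with $n$ vertices and $dn/2$ edges. By Lemma~\ref{lem:degrees}, we may apply Lemma~\ref{lem:walks} to $G$. By \eqref{eq:mtt} and \eqref{eq:Hermite},
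\[
\ln\tau(G)\le n\ln d-n\varepsilon-\ln(dn)+f(1)-\tr f(P),
\]
with equality if and only if $W(\lambda_i)=0$ for all $i\ge2$. Since the girth of $\Gamma$ exceeds $\deg f$, the same calculation gives
\[
\ln\tau(\Gamma)=n\ln d-\ln(dn)+f(1)-n\sum_kc_kp_k.
\]
In particular, $\tau(\Gamma)$ depends only on the parameters of $\Gamma$. Subtracting, we obtain
\begin{equation}\label{eq:compare}
0\le\ln\frac{\tau(G)}{\tau(\Gamma)}\le-n\varepsilon-\sum_{k\ge2}c_k(\tr P^k-np_k).
\end{equation}

We first show that $G$ is regular. For a generalized hexagon with $q=2$, this is Lemma~\ref{lem:cubic}. In all other cases, the odd $k$ contribute a nonnegative amount to the sum in \eqref{eq:compare}, by Lemmas~\ref{lem:signs} and~\ref{lem:walks}(ii). For even $k$, we have $c_k>0$ and $\tr P^k-np_k\ge-nkp_k\varepsilon$. Thus
\[
0\le-n\varepsilon\Bigl(1-\sum_kkc_kp_k\Bigr).
\]
Lemma~\ref{lem:positive} gives $\varepsilon=0$, so $G$ is regular.

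Suppose that $\Gamma$ is strongly regular. The right-hand side of \eqref{eq:compare} is now $-c_3\tr P^3\le0$, so equality holds throughout. Hence $A^2+\mu A-(d-\mu)I$ is a multiple of the all-ones matrix $J$. Its diagonal shows that it equals $\mu J$. So $G$ is strongly regular with parameters $(n,d,0,\mu)$.

Suppose that $\Gamma$ comes from a generalized $(\ell+1)$-gon. The $d$-regular tree covers $G$. A diagonal entry $f(P)_{vv}$ is the sum of the entries of $f(P_\infty)$ from one lift of $v$ to all lifts of $v$. By Lemma~\ref{lem:positive}, $\tr f(P)\ge n\sum_kc_kp_k$. Again equality holds throughout \eqref{eq:compare}, so every nontrivial eigenvalue of $A$ is $-d$ or a zero of $U_\ell$.

If $-d$ were not an eigenvalue, then $U_\ell(A)=U_\ell(d)J/n=J/2$, which is impossible for an integer matrix. Thus $G$ is bipartite. It has at most $\ell+2$ distinct eigenvalues, so its diameter is at most $\ell+1$. By the characterization in Section~3, $G$ is the incidence graph of a generalized $(\ell+1)$-gon of order $(q,q)$.
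\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:JR} and~\ref{cor:Turan}]
Every Moore graph is a cycle, a complete graph, a complete bipartite graph, a strongly regular graph of girth five, or the incidence graph of a generalized $3$-, $4$- or $6$-gon of order $(q,q)$; see \cite[Chapter~6]{BCN}. Complete graphs are trivially $t$-optimal. So are cycles, since a unicyclic graph has at most $n$ spanning trees. Theorem~\ref{thm:exact} covers the remaining cases.

In Corollary~\ref{cor:Turan}, the incidence graphs are $\mathcal F$-free. Every $\mathcal F$-free graph on $n$ vertices has at most $(q+1)n/2$ edges, by \cite{AHL} in case (i) and by \cite[Theorem~1.2]{KSV} in case (ii). Adding an edge to a connected graph strictly increases $\tau$, so the result follows from Theorem~\ref{thm:exact}.
\end{proof}

\section{Concluding remarks}
We have determined $\tau(n,m)$ asymptotically in four ranges of density, and exactly at the parameters of Moore graphs and triangle-free strongly regular graphs. Identity \eqref{eq:identity} explains the harmonic numbers. When $d$ is large, a graph that avoids $k$-cycles at no spectral cost gains a factor $e^{1/k}$ over a random regular graph.

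Theorem~\ref{thm:asymptotic} does not cover $\ell=4$ or $\ell\ge6$. For integer $d$, its upper bound holds for every $\ell$ by Theorem~\ref{thm:uniform}. Its lower bound needs only graphs satisfying \eqref{eq:host} with no even cycle of length at most $2\ell$, whose existence is a pseudorandom form of the Erd\H{o}s girth conjecture. Conversely, by \eqref{eq:identity}, the formula for $\ell=4$ would produce graphs of any integer average degree $d$ with $n^{1/5}\ll d\ll n^{1/4}$ that have $o(d^8)$ cycles of length eight. The asymptotic value of $\tau(n,m)$ is therefore tied to the Tur\'an problem for even cycles in both directions.

We have also not determined the constant inside the windows $d=\Theta(n^{1/\ell})$, except at the parameters in Theorem~\ref{thm:exact}. For projective planes, where $d\sim\sqrt{n/2}$, the ratio $\tau(n,m)/\Psi(n,m)$ tends to $2e^{3/2}$, which lies between $e^{H_3}$ and $e^{H_5}$. It would be interesting to find the whole transition.

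\end{document}
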